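# Quasi-Spin and the Squashed Entanglement of the Antisymmetric State

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Casimir identity is established for arbitrary extensions of a two-fermion state and is used to obtain a sharp fermionic form of strong subadditivity. For even $d$, the $d\times d$ antisymmetric state is shown to have squashed entanglement $\ln\frac{d+2}{d}$, as conjectured by Christandl, Schuch and Winter. For odd $d$ this formula is shown to fail, although by less than $2/d^3$. The result extends to every bipartition of the $n$-particle antisymmetric state, whose squashed entanglement is found in closed form whenever $d-n$ is even. For two particles and even $d$, all optimal extensions are determined.

## I. Introduction

Squashed entanglement [1, 2] has a distinguished place among entanglement measures. It is additive [2], monogamous [3] and faithful [4], and it lies between the distillable key and the entanglement cost [5]. Its definition involves an infimum over an auxiliary system whose dimension cannot in general be bounded [6].

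Few exact values are therefore available, the main examples being pure states, separable states and the families of refs. [7, 8]. The natural test case is the antisymmetric state $\alpha_d$ on $\mathbf C^d\otimes\mathbf C^d$. Christandl, Schuch and Winter [5] bounded its squashed entanglement from above by $\ln\frac{d+2}{d}$ for even $d$, and by $\frac12\ln\frac{d+3}{d-1}$ for odd $d$. This is how they showed that a highly entangled state may contain almost no secret key. They conjectured that the true value is $\ln\frac{d+2}{d}$, at least for even $d$. Squashed entanglement was subsequently studied for fermionic reduced density matrices by Carlen, Lieb and Reuvers [9].

The explicit lower bounds known to us fall short of the conjectured value, which is about $2/d$, by a constant factor. The distillation rate quoted in [5] is $(\ln 2)/d$. The inequality of Li and Winter [10] (see also [11]), applied to a measurement of both particles in a common random basis, gives $\frac12\ln(1+1/d)$. Numerical lower bounds can be computed in small dimensions [12].

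Here we prove the conjecture for every even $d$ and show that the formula fails for every odd $d$. We treat all bipartitions of the $n$-particle antisymmetric state at the same time. The exact value for $\alpha_d$ with $d$ odd is not determined, but it is confined to an interval of length less than $2/d^3$.

One step of our argument resembles the quasi-spin method of Gould and Zhang [13]. They express a difference of quadratic Casimir invariants through a quasi-spin, and deduce the structure of a module by writing a difference of Casimir eigenvalues as a sum of non-negative terms. We attach to any extension a set of operators resembling fermion operators. The excess of their Casimir values over the quasi-spin eigenvalues is a sum of squares, which vanishes only for true fermions.

To pass from this identity to entropies we use complex interpolation, a technique developed for entropy inequalities in [14, 15, 16]. Similar products of powers of marginals occur in [17]. The Cauchy–Schwarz pairing behind our estimate is that of the realignment criterion [18], and the use of an extreme eigenspace has a precedent in [19].

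## II. Antisymmetric states and their extensions

Throughout, $V=\mathbf C^d$ with $d\ge2$, logarithms are natural, and $S(\rho)=-\mathrm{Tr}\,\rho\ln\rho$. Hilbert spaces are finite dimensional (see, however, the remarks in section VIII). We write $\Lambda^n\subset V^{\otimes n}$ for the antisymmetric subspace and $\alpha^{(n)}$ for the normalized projection onto it, so that $\alpha_d=\alpha^{(2)}$.

A state $\rho$ on $V^{\otimes n}\otimes E$ is called *antisymmetric* if it is supported in $\Lambda^n\otimes E$. Every extension of a state on $\Lambda^n$ has this property. Let $S_j$ be the entropy of the marginal of $\rho$ on $E$ together with any $j$ of the particles, and set
$$h_j=S_j-S_{j-1},\qquad 1\le j\le n. \tag{II.1}$$
Subadditivity and the Araki–Lieb inequality give $|h_j|\le\ln d$.

Divide the particles into groups of sizes $p$ and $q$, where $1\le p\le q$ and $p+q=n\le d$. Their mutual information conditioned on $E$ is
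$$I_{p,q}(\rho)=S_p+S_q-S_0-S_n=\sum_{j=1}^p(h_j-h_{j+q}). \tag{II.2}$$
The squashed entanglement of a state $\omega$ on $\Lambda^n$, for this bipartition, is
$$E_{sq}^{p,q}(\omega)=\tfrac12\inf\{I_{p,q}(\rho):\ \mathrm{Tr}_E\,\rho=\omega\}, \tag{II.3}$$
where $E$ is arbitrary. We omit the superscripts when $p=q=1$.

We shall need the functions
$$\phi(\kappa)=\ln\frac{d+1-\kappa}{\kappa},\qquad \gamma(s)=\sum_{j=1}^p\ln\Big(1+\frac{q}{s+j}\Big). \tag{II.4}$$
The first is a decreasing bijection of $[1,d]$ onto $[-\ln d,\ln d]$. The second is strictly convex for $s\ge0$. For real $s\in[0,d-n]$ they are related by
$$\sum_{j=1}^p\big[\phi(s+j)-\phi(s+j+q)\big]=\gamma(s)+\gamma(d-n-s). \tag{II.5}$$

Following [5], for an integer $s\in[0,d-n]$ we may extend $\alpha^{(n)}$ to $\alpha^{(n+s)}$, with $E$ consisting of the $s$ extra particles. Then $S_j=\ln\binom{d}{s+j}$ and $h_j=\phi(s+j)$. Consequently
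$$E_{sq}^{p,q}(\alpha^{(n)})\le\tfrac12\big[\gamma(s)+\gamma(d-n-s)\big],\qquad s=0,1,\dots,d-n. \tag{II.6}$$

## III. Fermion realizations and quasi-spin

Let $c_a,c_a^\dagger$, $1\le a\le d$, be the fermion operators on $\bigoplus_k\Lambda^k$. For $O\in\mathrm{End}(\Lambda^k)$ put
$$Q_+O=\sum_ac_a^\dagger Oc_a,\qquad Q_-O=\sum_ac_aOc_a^\dagger,\qquad Q_0O=(k-\tfrac d2)O. \tag{III.1}$$
The anticommutation relations give $[Q_+,Q_-]=2Q_0$ and $[Q_0,Q_\pm]=\pm Q_\pm$. This is the quasi-spin algebra of [13] in the purely even case, with left and right multiplication in place of the two spin labels.

The identity operators $1_k$ of the spaces $\Lambda^k$ span a multiplet of quasi-spin $d/2$. With $l=d-k$ we have
$$Q_+Q_-1_k=k(l+1)1_k,\qquad Q_-Q_+1_k=l(k+1)1_k. \tag{III.2}$$

For $0<k<d$, consider the operators $u_{ab}=c_a^\dagger c_b/k$ and $w_{ab}=c_bc_a^\dagger/l$ on $\Lambda^k$. They satisfy
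$$u_{ab}^\dagger=u_{ba},\qquad w_{ab}^\dagger=w_{ba},\qquad \sum_au_{aa}=\sum_aw_{aa}=1, \tag{III.3}$$
$$u_{ab}w_{a'b'}+u_{ab'}w_{a'b}=0. \tag{III.4}$$
The quasi-spin eigenvalues (III.2) are the values of the Casimir invariants $k^2\sum u_{ba}u_{ab}$ and $l^2\sum w_{ba}w_{ab}$.

Relation (III.4) uses only the antisymmetry of $c_bc_{b'}$. We next show that the mixed anticommutation relation can be recovered from the Casimir values.

## IV. A Casimir identity

From here on $K$ denotes a *real* number with $0<K<d$, and
$$L=d-K,\qquad\lambda=\frac{L+1}{K},\qquad\mu=\frac{K+1}{L}. \tag{IV.1}$$
Thus $\ln\lambda=\phi(K)$ and $\ln\mu=-\phi(K+1)$, with $\phi$ given by (II.4) on $(0,d+1)$.

Let $\mathcal A$ be a unital complex $*$-algebra with a faithful state $\tau$. Suppose that $u_{ab},w_{ab}\in\mathcal A$ satisfy (III.3) and (III.4), and set
$$C_u=\sum_{a,b}\tau(u_{ba}u_{ab}),\qquad C_w=\sum_{a,b}\tau(w_{ba}w_{ab}),\qquad D_{ab}=Ku_{ab}+Lw_{ab}-\delta_{ab}.$$
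By (III.4) we have $u_{ba}w_{ab}=-u_{bb}w_{aa}$, so that $\sum_{a,b}u_{ba}w_{ab}=-1$. Expanding the squares gives
$$\sum_{a,b}\tau(D_{ab}^\dagger D_{ab})=\big[K^2C_u-K(L+1)\big]+\big[L^2C_w-L(K+1)\big]. \tag{IV.2}$$
The right side is the excess of the Casimir values over the quasi-spin eigenvalues (III.2), continued to real $K$.

**Proposition 1.** *If $C_u=\lambda$ and $C_w=\mu$, then all $D_{ab}$ vanish. The elements $N_{ab}=Ku_{ab}$ then satisfy the commutation relations of $gl(d)$, each $N_{aa}$ is a projection, and $K$ is an integer.*

*Proof.* By (IV.2) and faithfulness, $Lw_{ab}=\delta_{ab}-N_{ab}$. Substitution in (III.4) gives
$$N_{ab}N_{a'b'}+N_{ab'}N_{a'b}=\delta_{a'b'}N_{ab}+\delta_{a'b}N_{ab'}. \tag{IV.3}$$
Taking adjoints and relabelling, we also have
$$N_{ab}N_{a'b'}+N_{a'b}N_{ab'}=\delta_{ab}N_{a'b'}+\delta_{a'b}N_{ab'}.$$
The difference of these equations is the $gl(d)$ relation
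$$[N_{ab'},N_{a'b}]=\delta_{a'b'}N_{ab}-\delta_{ab}N_{a'b'}.$$
With all indices equal, (IV.3) reads $N_{aa}^2=N_{aa}$. The scalar $K=\sum_aN_{aa}$ is therefore a sum of commuting idempotents, and so is an integer. $\square$

## V. Ladder operators of an arbitrary extension

Let $\rho$ be an antisymmetric state on $V\otimes V\otimes E$. Choose a purification
$$\sum_{a,b}|a\rangle\otimes|b\rangle\otimes\psi_{ab},\qquad \psi_{ab}\in E\otimes G.$$
After fixing an orthonormal basis of $G$, we regard $\psi_{ab}$ as a matrix from $G$ to $E$. Then
$$\psi_{ab}=-\psi_{ba},\qquad\sum_{a,b}\|\psi_{ab}\|_2^2=1, \tag{V.1}$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Take the singular value decomposition of the block matrix $(\psi_{ab}):V\otimes G\to V\otimes E$. It provides a space $P$, an invertible density matrix $\sigma$ on $P$, and maps $U_a:P\to E$ and $W_a:P\to G$ such that
$$\psi_{ab}=U_a\sigma^{1/2}W_b^\dagger,\qquad\sum_aU_a^\dagger U_a=\sum_aW_a^\dagger W_a=1. \tag{V.2}$$
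The maps $U_a$ and $W_a$ will play the parts of $c_a/\sqrt k$ and $c_a^\dagger/\sqrt l$.

The marginal on $E$ and the transposed marginal on $G$ are
$$\rho_E=\sum_aU_a\sigma U_a^\dagger,\qquad\rho_G=\sum_aW_a\sigma W_a^\dagger. \tag{V.3}$$
We restrict $E$ and $G$ to their supports, so that both matrices are invertible. The non-zero spectrum of the marginal on $E$ and one particle is that of $\sigma$. Hence
$$S_0=S(\rho_E),\qquad S_1=S(\sigma),\qquad S_2=S(\rho_G). \tag{V.4}$$

Put $r_-=\rho_E/\lambda$ and $r_+=\rho_G/\mu$. For complex $z$ we define three arrays of operators on $P$:
$$\begin{aligned}
X_{ab}(z)&=\sigma^{(1+z)/4}\,U_a^\dagger r_-^{-z/2}U_b\,\sigma^{(1+z)/4},\\
Y_{ab}(z)&=\sigma^{(1+z)/4}\,W_b^\dagger r_+^{-z/2}W_a\,\sigma^{(1+z)/4},\\
Z_{ab}&=\delta_{ab}\,\sigma^{1/2}.
\end{aligned} \tag{V.5}$$
These are weighted versions of $u_{ab}$, $w_{ab}$ and $\delta_{ab}$. On the line $\mathrm{Re}\,z=1$ they have exactly the Casimir values required in Proposition 1. Indeed (V.3) gives, on this line,
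$$\sum_{a,b}\|X_{ab}(z)\|_2^2=\mathrm{Tr}\big(\rho_E\,r_-^{-z/2}\rho_E\,r_-^{-\bar z/2}\big)=\lambda,\qquad\sum_{a,b}\|Y_{ab}(z)\|_2^2=\mu. \tag{V.6}$$

The cross terms are the functions
$$f_0(z)=-\sum_{a,b}\mathrm{Tr}\,X_{ab}Y_{ba},\qquad f_-(z)=\sum_a\mathrm{Tr}\,X_{aa}\sigma^{1/2},\qquad f_+(z)=\sum_a\mathrm{Tr}\,Y_{aa}\sigma^{1/2}. \tag{V.7}$$
Each is a finite linear combination of exponentials $e^{cz}$ with $c$ real. They are thus entire, and bounded on the strip $0\le\mathrm{Re}\,z\le1$.

Let $\sigma_i$ and $r_j$ be the eigenvalues of $\sigma$ and $r_-$, with orthonormal eigenvectors $|i\rangle$ and $|j\rangle$. Let $\nu_-$ be the measure which, for each pair $(i,j)$, puts mass $\sigma_i\sum_a|\langle j|U_a|i\rangle|^2$ at the point $\ln(\sigma_i/r_j)$. Define $\nu_+$ in the same way from $W_a$ and $r_+$. By (V.2) these are probability measures, and
$$f_\pm(z)=\int e^{zx/2}\,d\nu_\pm(x). \tag{V.8}$$

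**Lemma 1.** *The functions $f_0$ and $f_\pm$ equal $1$ at $z=0$ and have modulus at most $1$ on the imaginary axis. Moreover*
$$f_-'(0)=\tfrac12\big(\phi(K)-h_1\big),\qquad f_+'(0)=\tfrac12\big(h_2-\phi(K+1)\big),\qquad f_0'(0)=f_-'(0)+f_+'(0). \tag{V.9}$$

*Proof.* For $f_\pm$ the first assertion follows from (V.8). Differentiating (V.7) and using (V.2) and (V.3), we find
$$2f_-'(0)=\mathrm{Tr}\,\sigma\ln\sigma-\mathrm{Tr}\,\rho_E\ln r_-,\qquad 2f_+'(0)=\mathrm{Tr}\,\sigma\ln\sigma-\mathrm{Tr}\,\rho_G\ln r_+.$$
By (V.4) these are the stated values.

To treat $f_0$, put
$$\psi_{ab}(z)=r_-^{-z/4}U_a\sigma^{(1+z)/2}W_b^\dagger r_+^{-z/4}.$$
Cyclicity of the trace gives
$$f_0(z)=-\sum_{a,b}\mathrm{Tr}\,\psi_{ab}(\bar z)^\dagger\psi_{ba}(z).$$
For imaginary $z$ we have $\sum\|\psi_{ab}(z)\|_2^2=1$, so $|f_0(z)|\le1$ by the Cauchy–Schwarz inequality.

At $z=0$ the antisymmetry (V.1) gives $f_0(0)=1$. In the derivative at $0$ we may apply antisymmetry to whichever factor is not differentiated. This yields
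$$f_0'(0)=2\,\mathrm{Re}\sum_{a,b}\mathrm{Tr}\,\psi_{ab}^\dagger\psi_{ab}'(0)=\mathrm{Tr}\,\sigma\ln\sigma-\tfrac12\mathrm{Tr}\,\rho_E\ln r_--\tfrac12\mathrm{Tr}\,\rho_G\ln r_+,$$
which is $f_-'(0)+f_+'(0)$. $\square$

## VI. Entropy inequalities

Consider the bounded harmonic function
$$v(z)=\mathrm{Re}\,\big[KL(1-f_0(z))+K(1-f_-(z))+L(1-f_+(z))\big] \tag{VI.1}$$
on the strip $0\le\mathrm{Re}\,z\le1$. By Lemma 1, $v(0)=0$, and the derivative of $v$ at $0$ along the real axis is $\frac12\Delta_K(\rho)$, where
$$\Delta_K(\rho)=K(L+1)\big[h_1-\phi(K)\big]+L(K+1)\big[\phi(K+1)-h_2\big]. \tag{VI.2}$$
The two weights are again the quasi-spin eigenvalues (III.2).

On the left edge of the strip, each of the three terms in (VI.1) is non-negative by Lemma 1. On the right edge we use the analogue of (IV.2). By (V.6) and (V.7), for $\mathrm{Re}\,z=1$,
$$\begin{aligned}
\sum_{a,b}\big\|KX_{ab}+LY_{ba}^\dagger-Z_{ab}\big\|_2^2
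&=K^2\lambda+L^2\mu+d-2\,\mathrm{Re}\,\big[KLf_0+Kf_-+Lf_+\big]\\
&=2v(z),
\end{aligned} \tag{VI.3}$$
since $K^2\lambda+L^2\mu+d=2(KL+K+L)$. Thus $v\ge0$ on both edges.

The Poisson formula for a bounded harmonic function on the strip, continuous up to the boundary, states [20] that for $0<\theta<1$
$$v(\theta)=\frac{\sin\pi\theta}{2}\int_{-\infty}^\infty\Big[\frac{v(it)}{\cosh\pi t-\cos\pi\theta}+\frac{v(1+it)}{\cosh\pi t+\cos\pi\theta}\Big]dt.$$
We discard the second term, divide by $\theta$ and let $\theta\to0$. Fatou's lemma gives
$$\Delta_K(\rho)\ge\pi\int_{-\infty}^\infty\frac{v(it)}{\cosh\pi t-1}\,dt.$$
We now discard the term involving $f_0$ and insert (V.8). The resulting kernel is
$$\eta(x)=\pi\int_{-\infty}^\infty\frac{1-\cos(tx/2)}{\cosh\pi t-1}\,dt=x\coth\frac x2-2. \tag{VI.4}$$
It is continuous, positive for $x\ne0$, and tends to infinity with $|x|$. This establishes

**Theorem 1.** *For every antisymmetric state $\rho$ on $V\otimes V\otimes E$ and every real $K\in(0,d)$,*
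$$\Delta_K(\rho)\ge K\int\eta\,d\nu_-+L\int\eta\,d\nu_+\ge0. \tag{VI.5}$$
*In particular, the choice $K=d/2$ gives*
$$I_{1,1}(\rho)=h_1-h_2\ge2\ln\frac{d+2}{d}. \tag{VI.6}$$

Now let $\rho$ be an antisymmetric state of $n$ particles and $E$. Define $\kappa_j\in[1,d]$ by $h_j=\phi(\kappa_j)$, that is,
$$\kappa_j=\frac{d+1}{1+e^{h_j}}. \tag{VI.7}$$
For $j<n$, adjoin $j-1$ particles to $E$, keep two further particles, and trace out the rest. This produces a two-particle antisymmetric state whose conditional entropies are $h_j$ and $h_{j+1}$.

By (VI.6) we have $h_j>h_{j+1}$, so $\kappa_j<d$. We may therefore apply Theorem 1 with $K=\kappa_j$. The first bracket in (VI.2) vanishes, leaving $h_{j+1}\le\phi(\kappa_j+1)$. We obtain

**Theorem 2.** *Every antisymmetric state on $V^{\otimes n}\otimes E$ satisfies*
$$\kappa_{j+1}\ge\kappa_j+1,\qquad1\le j<n. \tag{VI.8}$$

*Remark.* Strong subadditivity is the weaker statement $\kappa_{j+1}\ge\kappa_j$. The extensions $\alpha^{(n+s)}$ have $\kappa_j=s+j$, so (VI.8) is sharp.

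## VII. Integrality

Proposition 1 suggests that $\Delta_K$ can vanish only when $K$ is an integer. Since the infimum in (II.3) need not be attained, we need a version of this statement which is uniform in the dimension of $E$.

**Proposition 2.** *If $K\in(0,d)$ is not an integer, then $\inf\Delta_K(\rho)>0$, the infimum being over all $E$ and all antisymmetric states $\rho$ on $V\otimes V\otimes E$.*

*Proof.* Fix $K$ and suppose that $\Delta_K\to0$ along a sequence of states. We use the standard device of passing to a limiting trace, and construct an algebra to which Proposition 1 applies.

We suppress the sequence index and write $O\approx O'$ when $\|O-O'\|_2\to0$. This relation is preserved by taking adjoints and by multiplying by contractions. By (VI.5), both $\nu_-$ and $\nu_+$ converge weakly to the point mass at $0$.

**(i)** *Regularization.* Let $\chi(x)=e^{-x^2}$. In the eigenbases used to define $\nu_-$, set
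$$\langle j|\tilde U_a|i\rangle=\chi\big(\ln(\sigma_i/r_j)\big)\,\langle j|U_a|i\rangle.$$
The function $\chi$ is the Fourier transform of a probability density. The column $(\tilde U_a)_a$ is therefore an average, over real $t$, of the isometries $(r_-^{-it}U_a\sigma^{it})_a$. Hence $\sum_a\tilde U_a^\dagger\tilde U_a\le1$.

Computing entry by entry, we have
$$\sum_a\|\tilde U_a\sigma^{1/2}-U_a\sigma^{1/2}\|_2^2=\int(1-\chi(x))^2\,d\nu_-(x),$$
$$\sum_a\|r_-^{1/2}\tilde U_a-U_a\sigma^{1/2}\|_2^2=\int\big(1-e^{-x/2}\chi(x)\big)^2\,d\nu_-(x).$$
Both integrands are bounded, continuous and zero at $x=0$, so both integrals tend to zero. Defining $\tilde W_a$ in the same way, we conclude that
$$r_-^{1/2}\tilde U_a\approx U_a\sigma^{1/2}\approx\tilde U_a\sigma^{1/2},\qquad r_+^{1/2}\tilde W_a\approx W_a\sigma^{1/2}\approx\tilde W_a\sigma^{1/2}. \tag{VII.1}$$

**(ii)** *The limiting trace.* Define contractions on $P$ by
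$$u_{ab}=\tilde U_a^\dagger\tilde U_b,\qquad w_{ab}=\tilde W_b^\dagger\tilde W_a.$$
By (VII.1),
$$u_{ab}\sigma^{1/2}\approx\tilde U_a^\dagger r_-^{1/2}\tilde U_b\approx\sigma^{1/2}u_{ab},$$
and likewise for $w_{ab}$. Thus $O\sigma^{1/2}\approx\sigma^{1/2}O$ for each fixed polynomial $O$ in these operators.

Pass to a subsequence along which $\mathrm{Tr}\,\sigma O$ converges for every monomial $O$. The limit is a state $\tau$ on the free unital $*$-algebra with generators $u_{ab}=u_{ba}^\dagger$ and $w_{ab}=w_{ba}^\dagger$. It is a trace, because
$$\tau(OO')=\lim\mathrm{Tr}\,O\sigma^{1/2}O'\sigma^{1/2}=\tau(O'O).$$

The polynomials with $\tau(O^\dagger O)=0$ are exactly those with $O\sigma^{1/2}\approx0$. They form a left ideal which is closed under adjoints, and hence is two-sided. Let $\mathcal A$ be the quotient. Then $\tau$ is a faithful state on $\mathcal A$.

**(iii)** *The relations.* The operator $R=1-\sum_au_{aa}$ satisfies $0\le R\le1$. By (VII.1),
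$$\|R\sigma^{1/2}\|_2^2\le\mathrm{Tr}\,\sigma R=1-\sum_a\|\tilde U_a\sigma^{1/2}\|_2^2\to0.$$
So (III.3) holds in $\mathcal A$. Next,
$$u_{ab}w_{a'b'}\sigma^{1/2}\approx\tilde U_a^\dagger\big(\tilde U_b\sigma^{1/2}\tilde W_{b'}^\dagger\big)\tilde W_{a'}\approx\tilde U_a^\dagger\psi_{bb'}\tilde W_{a'}.$$
The last expression is antisymmetric in $b$ and $b'$, so (III.4) holds in $\mathcal A$.

Finally, (VII.1) and (V.3) give
$$C_u=\lim\sum_{a,b}\|\tilde U_a^\dagger U_b\sigma^{1/2}\|_2^2=\lim\sum_a\mathrm{Tr}\,\tilde U_a^\dagger\rho_E\tilde U_a=\lambda\lim\sum_a\|r_-^{1/2}\tilde U_a\|_2^2=\lambda.$$
In the same way $C_w=\mu$. Proposition 1 now shows that $K$ is an integer. $\square$

## VIII. Squashed entanglement

Let $\rho$ be any antisymmetric state on $V^{\otimes n}\otimes E$, where $n=p+q$ and $p\le q$. Put $s=\kappa_p-p$. Theorem 2 gives
$$\kappa_j\le s+j\quad(j\le p),\qquad\kappa_j\ge s+j\quad(j\ge p). \tag{VIII.1}$$
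Since $\kappa_1\ge1$ and $\kappa_n\le d$, we have $0\le s\le d-n$. By (II.2) and (II.5),
$$\begin{aligned}
I_{p,q}(\rho)={}&\gamma(s)+\gamma(d-n-s)\\
&+\sum_{j=1}^p\big[\phi(\kappa_j)-\phi(s+j)\big]+\sum_{j=1}^p\big[\phi(s+j+q)-\phi(\kappa_{j+q})\big].
\end{aligned} \tag{VIII.2}$$
Every bracket is non-negative by (VIII.1), because $\phi$ is decreasing. Convexity of $\gamma$ then yields
$$I_{p,q}(\rho)\ge2\gamma(s_0),\qquad s_0=\tfrac12(d-n). \tag{VIII.3}$$
The two parities of $d-n$ behave differently.

**(i)** *$d-n$ even.* Here $s_0$ is an integer, and the upper bound (II.6) with $s=s_0$ agrees with (VIII.3).

**(ii)** *$d-n$ odd.* Suppose that $I_{p,q}\to2\gamma(s_0)$ along a sequence of antisymmetric states. Strict convexity of $\gamma$ forces $s\to s_0$, and every bracket in (VIII.2) must tend to zero. In particular
$$\kappa_p\to K:=s_0+p,\qquad\kappa_{q+1}\to s_0+q+1.$$
Theorem 2 gives $\kappa_p+1\le\kappa_{p+1}\le\kappa_{q+1}-(q-p)$, so $\kappa_{p+1}\to K+1$.

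Now adjoin $p-1$ particles to $E$ and keep two others. The resulting two-particle states have $\Delta_K\to0$. But $K=\frac12(d+p-q)$ lies in $(0,d)$ and is not an integer, which contradicts Proposition 2. Thus (VIII.3) holds with a positive gap independent of $\rho$ and $E$.

Together these cases prove

**Theorem 3.** *Let $1\le p\le q$ and $n=p+q\le d$. Every state $\omega$ on $\Lambda^n$ satisfies*
$$E_{sq}^{p,q}(\omega)\ge\sum_{j=1}^p\ln\frac{d-n+2j+2q}{d-n+2j}. \tag{VIII.4}$$
*If $d-n$ is even, equality holds for $\omega=\alpha^{(n)}$. If $d-n$ is odd, the inequality is strict for every $\omega$.*

We now take $p=q=1$. For odd $d$ we also use (II.6) with $s=\frac12(d-3)$. This gives

**Theorem 4.** *For even $d$,*
$$E_{sq}(\alpha_d)=\ln\frac{d+2}{d}. \tag{VIII.5}$$
*For odd $d$,*
$$\ln\frac{d+2}{d}<E_{sq}(\alpha_d)\le\frac12\ln\frac{d+3}{d-1}. \tag{VIII.6}$$

The formula conjectured in [5] therefore holds precisely when $d$ is even.

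*Remarks.* For even $d$, the squashed entanglement of $\alpha_d$ thus coincides with its logarithmic negativity and its Rains bound [21, 5]. In particular, the bound of [5] on the distillable key cannot be improved by a better choice of extension. The optimal extensions are described in the Appendix.

The two ends of (VIII.6) differ by
$$\frac12\ln\Big(1+\frac{4}{(d-1)(d+2)^2}\Big)<\frac{2}{d^3}.$$
We have not decided whether the upper end is the exact value.

The results are unchanged if $E$ is allowed to be infinite dimensional. Compressing $E$ by finite-rank projections and renormalizing preserves antisymmetry, and the conditional entropies $h_j$ are continuous uniformly in $\dim E$ [22]. Our lower bounds, including the gap in case (ii), hold for all antisymmetric states and so pass to the limit.

## Appendix: The optimal extensions

We determine the antisymmetric states $\rho$ on $V\otimes V\otimes E$ for which $\Delta_K(\rho)=0$. As before, $E$ is finite dimensional and $\rho_E$ is invertible.

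By (VI.5), both $\nu_-$ and $\nu_+$ are concentrated at $0$. Hence
$$r_-U_a=U_a\sigma,\qquad r_+W_a=W_a\sigma, \tag{A.1}$$
so that $\tilde U_a=U_a$ and $\tilde W_a=W_a$. Apply the proof of Proposition 2 to the constant sequence $\rho$. Since $\sigma$ is invertible, the relations of $\mathcal A$ hold as operator identities on $P$.

By Proposition 1, $K$ is an integer and the operators $N_{ab}=KU_a^\dagger U_b$ define a unitary representation of $gl(d)$ on $P$. Its weights have entries $0$ and $1$ with sum $K$, so its only highest weight is $(1^K,0^L)$. We may therefore write
$$P=\Lambda^K\otimes H,\qquad KU_a^\dagger U_b=c_a^\dagger c_b\otimes1,\qquad LW_b^\dagger W_a=c_bc_a^\dagger\otimes1. \tag{A.2}$$
The last equation is the relation $D_{ab}=0$. By (A.1), $\sigma$ commutes with every $N_{ab}$. Schur's lemma then shows that $\sigma$ is proportional to $1\otimes\beta$ for some state $\beta$ on $H$.

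By (V.3), the vectors $U_a\xi$ and $W_a\xi$, with $\xi\in P$, span $E$ and $G$ respectively. Equation (A.2) shows that the assignments
$$U_a\xi\mapsto K^{-1/2}(c_a\otimes1)\xi,\qquad W_a\xi\mapsto L^{-1/2}(c_a^\dagger\otimes1)\xi$$
preserve inner products. They extend to unitary identifications $E=\Lambda^{K-1}\otimes H$ and $G=\Lambda^{K+1}\otimes H$. Under these identifications $\psi_{ab}$ is a fixed multiple of $c_ac_b\otimes\beta^{1/2}$.

The map $\zeta\mapsto\sum_{a,b}|a\rangle\otimes|b\rangle\otimes c_ac_b\zeta$ is a multiple of the natural embedding of $\Lambda^{K+1}$ in $V\otimes V\otimes\Lambda^{K-1}$. Tracing out $G$ therefore gives
$$\rho=\alpha^{(K+1)}\otimes\beta. \tag{A.3}$$

Now take $K=d/2$ with $d$ even. Up to an isometry on $E$ and an uncorrelated factor, the extension found in [5] is the only finite-dimensional optimal extension of $\alpha_d$. In particular, attaining the infimum requires
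$$\dim E\ge\binom{d}{d/2-1},$$
which grows exponentially with $d$.
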